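\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,dsfont,natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{assER}{Assumption ER}
\newtheorem*{assDIV}{Assumption DIV}
\newtheorem*{assEURS}{Assumption EURS}

\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathds 1}
\newcommand{\cx}{\le_{\rm cx}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bl}{{\boldsymbol\lambda}}

\title{Counter-monotonic improvement without\\ external randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The counter-monotonic improvement theorem of Lauzier, Lin, Wakker and Wang replaces a nonnegative allocation of a risk by a winner-take-all allocation that every risk seeker prefers. It assumes a uniform random variable independent of the total payoff. We replace this assumption by a necessary and sufficient condition, which holds on every atomless space. On an arbitrary space, the theorem holds for $n$ agents up to a stop-loss error of $1-1/n$ times the largest expected payoff on an atom, and this constant is optimal. We also determine which integrable allocations, of any sign, have a counter-monotonic improvement, and we extend the theorem to state-dependent constraints and heterogeneous beliefs. Finally, we prove the conjecture of the same authors that risk-seeking expected utility agents have a bounded competitive equilibrium for every initial endowment.
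\vspace{1ex}

\noindent\emph{Keywords}: Risk sharing, Counter-monotonicity, Convex order, Purification, Competitive equilibrium
\vspace{1ex}

\noindent\emph{JEL codes}: D81, D51, C60
\end{abstract}

\section{Introduction}

Much of the theory of risk sharing rests on the comonotonic improvement theorem \citep{LM94,LR08}. On an atomless probability space, every integrable allocation can be replaced by a comonotonic one that all risk averters prefer. \citet[Theorem~1]{LLWW26} found the counterpart for risk seekers. A nonnegative allocation can be replaced by a jackpot allocation, in which a single agent collects the total payoff in each state, so that every share increases in convex order.

Their theorem has two hypotheses that the classical one does not have. The shares must be bounded on one side, and there must be a uniform random variable independent of the total payoff, which is used to draw the winner. The second hypothesis excludes every space with an atom. It also excludes the basic model in which the state of the world is the total payoff itself. Later work on risk-seeking agents has kept it \citep{GRW24a,GRW24b,GRW25,GRW26}. Apart from a four-state counterexample \citep[Example~2]{LLWW26}, we know of no earlier study of whether it is needed.

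This paper determines how far both hypotheses can be relaxed. Our main result, Theorem~\ref{th:exact}, gives the exact condition for a given total payoff $X$ and number of agents $n$. Every nonnegative allocation has a jackpot improvement if and only if each event $\{X=x\}$, $x>0$, can be cut into $n$ parts in any prescribed proportions. This holds on every atomless space, so a continuously distributed payoff needs no randomization at all. When the condition fails, Theorem~\ref{th:error} bounds the resulting loss, with the optimal constant for each $n$.

We then drop nonnegativity. Theorem~\ref{th:sign} characterizes, on every probability space, the integrable allocations that have a counter-monotonic improvement. For two agents there is no restriction. For any number of agents there is none either, if counter-monotonicity is replaced by the weaker $\Sigma$-counter-monotonicity of \cite{PW15}.

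Two further results concern questions that \cite{LLWW26} left open. Theorem~\ref{th:constraints} extends the improvement theorem to compact convex constraints, including simultaneous lower and upper bounds. (For risk averters, constraints can destroy the improvement theorem; see \citealp{BL26}.) Theorem~\ref{th:CE} shows that risk-seeking expected utility agents have a bounded competitive equilibrium for all initial endowments. \cite{LLWW26} conjectured this in their conclusion. They proved it for identical agents, for two agents, and for proportional endowments under a no-ties condition (their Theorem~6 and Propositions O.3 and O.5).

Our proofs draw on several known ideas. The atomless case combines the purification theorem of \cite{DWW51} with the crossing argument for convex order \citep{KN63}. The criterion for cutting an event in arbitrary proportions is of a classical type, going back to \cite{K14}; see \cite{G95} for vector measures. Error bounds in terms of the largest atom are familiar in fair division \citep{H87}. To assign the atoms we use the earliest-deadline rule of \cite{T80} and adapt its weighted analysis by \cite{LR25}. Their two-sided constant is $1-1/(2n-2)$, and we need a one-sided version with constant $1-1/n$. The equilibrium proof uses the method of \cite{N60}; \cite{W85} obtained related equilibria for the division of a measurable space.

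Appendix~\ref{app:lemmas} contains three lemmas, and Appendix~\ref{app:proofs} the proofs of the theorems.

\section{Model setting}

Let $(\Omega,\mathcal F,\p)$ be an arbitrary probability space. Relations between events or random variables are understood up to null sets. An \emph{atom} is a non-null event that cannot be split into two non-null events. There are at most countably many atoms, and each random variable is constant on each of them. An event containing no atom can be split into parts of any prescribed probabilities with the right sum.

There are $n\ge2$ agents. Write $[n]=\{1,\dots,n\}$, let $\Delta_n$ be the unit simplex in $\R^n$, and let $\Pi_n$ be the set of ordered partitions $(A_1,\dots,A_n)$ of $\Omega$ into events. An \emph{allocation} of a total payoff $X\in L^1$ is a vector $\bX=(X_1,\dots,X_n)$ of integrable random variables with sum $X$. It is \emph{nonnegative}, or \emph{bounded from below}, if all its components are.

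\textbf{Convex order.} For $Z,Z'\in L^1$, write $Z\cx Z'$ if $\E[\phi(Z)]\le\E[\phi(Z')]$ for all convex $\phi$. Equivalently, the means agree and $\E[(Z-t)_+]\le\E[(Z'-t)_+]$ for all $t\in\R$ \citep[Section~3.A]{SS07}. In particular, it suffices to test convex Lipschitz functions. The order is \emph{strict} if the two distributions differ. An allocation $\bY$ of $X$ is an \emph{improvement} of $\bX$ if $X_i\cx Y_i$ for all $i$. An agent is \emph{(strictly) risk seeking} if her preferences are (strictly) increasing in convex order. An allocation is \emph{Pareto optimal} in a given set if no allocation in that set is weakly better for all agents and strictly better for one.

\textbf{Dependence.} Two random variables $Z,Z'$ are \emph{comonotonic} if $(Z(\omega)-Z(\omega'))(Z'(\omega)-Z'(\omega'))\ge0$ for $(\p\times\p)$-almost all $(\omega,\omega')$, and \emph{counter-monotonic} if $Z,-Z'$ are comonotonic. An allocation is \emph{counter-monotonic} if all pairs of distinct components are. For $X\ge0$ and $(A_1,\dots,A_n)\in\Pi_n$, the allocation $(X\id_{A_1},\dots,X\id_{A_n})$ is a \emph{jackpot allocation}. For $X\le0$ it is a \emph{scapegoat allocation}. Both are counter-monotonic, and remain so when constants are added to the components.

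\section{Counter-monotonic improvement}\label{sec:improve}

\subsection{The exact condition}

\citet[Theorem~1]{LLWW26} showed that nonnegative allocations have jackpot improvements under the following assumption of external randomization.

\begin{assER}
Some uniform random variable on $[0,1]$ is independent of $X$.
\end{assER}

Call an event $L$ \emph{$n$-divisible} if, for every $(\theta_1,\dots,\theta_n)\in\Delta_n$, it can be partitioned into events of probabilities $\theta_1\p(L),\dots,\theta_n\p(L)$. Null events are $n$-divisible. We replace Assumption ER by a divisibility assumption.

\begin{assDIV}
The event $\{X=x\}$ is $n$-divisible for every $x>0$.
\end{assDIV}

For an atom $B\subseteq L$, let $R(L,B)$ be what remains of $L$ after removing all atoms of probability at least $\p(B)$.

\begin{theorem}[Exact improvement]\label{th:exact}
Let $X\in L^1$ be nonnegative. The following statements are equivalent:
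\begin{enumerate}[(i)]
\item every nonnegative allocation of $X$ among $n$ agents has a jackpot improvement;
\item Assumption DIV holds;
\item $(n-1)\p(B)\le\p(R(\{X=x\},B))$ for every $x>0$ and every atom $B\subseteq\{X=x\}$.
\end{enumerate}
In particular, (i) holds for all nonnegative $X\in L^1$ if and only if the space is atomless.
\end{theorem}

Assumption ER implies atomlessness, which implies Assumption DIV. The next two examples show that neither implication can be reversed.

\begin{example}\label{ex:uniform}
Let $\Omega=(0,1]$ with Lebesgue measure, $X(\omega)=\omega$, and $\bX=(X/2,X/2)$. Every event is determined by $X$, so no independent lottery is available. Divide $\Omega$ into the intervals $(a,2a]$ with $a=2^{-k}$, $k\ge1$. On each of them, give $X$ to agent~1 if $X\le a\sqrt{5/2}$ and to agent~2 otherwise. Both agents keep their conditional means on the interval. Their old payoffs there lie in $(a/2,a]$, and their new payoffs lie in $\{0\}\cup(a,2a]$. Mass has therefore moved outward, and the new allocation is a jackpot improvement.
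\end{example}

\begin{example}
Let $X=1$ and $\p(\{k\})=(1-r)r^{k-1}$ on $\Omega=\{1,2,\dots\}$, where $0<r<1$. Statement (iii) reads $r\ge1-1/n$. Thus, the waiting time for the first head of a fair coin provides enough randomness for two agents but not for three.
\end{example}

\noindent\textbf{Proof sketch of Theorem~\ref{th:exact}.}
For sufficiency we generalize Example~\ref{ex:uniform}. Outside the non-null level sets of $X$, we cut the space into countably many cells on which each share stays in a short interval. Within a cell, matching the means is enough for convex order, and finitely many means can be matched without randomization. For necessity, we construct an allocation that is very close to a jackpot allocation. Any improvement must then nearly preserve each agent's probability of receiving about $x$, which is impossible if (iii) fails at $x$.

\subsection{The optimal error on an arbitrary space}

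Assumption DIV fails on every finite space, unless $X=0$. The next result shows that little is lost when the atoms are small. For $X\ge0$, define
\[
\alpha(X)=\sup\{\E[X\id_B]:B\text{ is an atom}\},\qquad\text{with }\sup\varnothing=0.
\]

\begin{theorem}[Optimal error]\label{th:error}
Let $\bX$ be a nonnegative allocation of $X$ on any probability space.
\begin{enumerate}[(i)]
\item There is a jackpot allocation $\bY$ of $X$ such that, for all $i\in[n]$ and $t\in\R$,
\begin{equation}\label{eq:call}
\E[(Y_i-t)_+]\ge\E[(X_i-t)_+]-\Big(1-\frac1n\Big)\alpha(X),
\end{equation}
and moreover $\E[Y_i]\le\E[X_i]+\alpha(X)$.
\item There is a jackpot allocation $\bY$ of $X$ such that, for all $i\in[n]$ and $t\in\R$,
\begin{equation}\label{eq:put}
\E[(t-Y_i)_+]\ge\E[(t-X_i)_+]-\Big(1-\frac1n\Big)\alpha(X).
\end{equation}
\item For no $n$ can the constant $1-1/n$ be lowered in \eqref{eq:call} or in \eqref{eq:put}.
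\end{enumerate}
\end{theorem}

An increasing convex function $u$ on $\R_+$ with Lipschitz constant $\ell$ has the form $u(x)=u(0)+\int(x-t)_+\,\nu(\mathrm dt)$, where $\nu$ is a measure on $\R_+$ of mass at most $\ell$. By (i), an agent with such a utility function loses at most $(1-1/n)\ell\alpha(X)$ in expected utility. One allocation works for all these functions at once, and the bound does not grow with the number of atoms. Statement (ii), applied to $-\bX$, gives \eqref{eq:call} for a nonpositive allocation $\bX$, with a scapegoat allocation $\bY$ and with $\alpha(-X)$ in place of $\alpha(X)$.

\subsection{Allocations of arbitrary sign}

We now allow negative payoffs in both the original allocation and its improvement. Under Assumption ER, boundedness on one side suffices for a counter-monotonic improvement \citep[Proposition~2]{LLWW26}. The general answer needs two definitions.

Following \cite{PW15}, we call $\bY$ \emph{$\Sigma$-counter-monotonic} if $\sum_{i\in J}Y_i$ and $\sum_{i\notin J}Y_i$ are counter-monotonic for every $J\subseteq[n]$. This is implied by counter-monotonicity, and is equivalent to it for $n=2$.

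An allocation $\bX$ of $X$ satisfies the \emph{tail condition} if, for some $c\in\R$ and $(A_1,\dots,A_n)\in\Pi_n$,
\begin{equation}\label{eq:tail}
\E[(X_i-t)_+]\le\E[(X+c-t)_+\id_{A_i}]\quad\text{for all $i$ and all sufficiently large $t$.}
\end{equation}

\begin{theorem}[Arbitrary sign]\label{th:sign}
Let $\bX$ be an allocation of $X$ on any probability space, with exactly $d$ non-constant components.
\begin{enumerate}[(i)]
\item $\bX$ has a $\Sigma$-counter-monotonic improvement. If $d\le2$, then it has a counter-monotonic improvement.
\item If $d\ge3$, then $\bX$ has a counter-monotonic improvement if and only if there are $d$ disjoint non-null events, and one of $\bX$ and $-\bX$ is bounded from below and satisfies the tail condition.
\item The tail condition can be omitted from (ii) if $X$ is bounded on the union of the atoms. If the space has infinitely many atoms and $n\ge3$, then some nonnegative allocation of some total payoff has no counter-monotonic improvement.
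\end{enumerate}
\end{theorem}

On an atomless space, therefore, a counter-monotonic improvement exists in exactly three cases: at most two shares are random, all shares are bounded from below, or all are bounded from above. On a finite space with at least $n$ non-null states, one always exists. This includes the four-state counterexample of \cite{LLWW26}, where the obstacle is the requirement that the improvement be nonnegative.

\section{Pareto-optimal allocations under constraints}\label{sec:constraints}

Jackpot allocations take values in the vertices of the simplex of nonnegative divisions of $X$. This section replaces the simplex by a general set, and allows several probability measures at once.

Let $\mathcal Q$ be a finite set of probability measures that contains $\p$, all absolutely continuous with respect to $\p$. A \emph{constraint} assigns to each state a nonempty compact convex set
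\[
K(\omega)\subseteq\{\mathbf y\in\R^n:y_1+\dots+y_n=X(\omega)\}.
\]
We require that $\omega\mapsto\operatorname{dist}(\mathbf y,K(\omega))$ be measurable for each $\mathbf y$, and that $\sup_{\mathbf y\in K(\omega)}|\mathbf y|$ be dominated by a random variable integrable under every $Q\in\mathcal Q$. An allocation $\bX$ is \emph{feasible} if $\bX(\omega)\in K(\omega)$ almost surely. It is \emph{extreme} if $\bX(\omega)$ is almost surely an extreme point of $K(\omega)$.

\begin{theorem}[Constrained improvement]\label{th:constraints}
On an atomless space, for every feasible allocation $\bX$ there is an extreme allocation $\bY$ such that $X_i\cx Y_i$ under $Q$ for all $i\in[n]$ and all $Q\in\mathcal Q$. The order is strict whenever $Q(Y_i\ne X_i)>0$.
\end{theorem}

The classical bang-bang principle (see \citealp{A65}) gives an extreme selection with the same mean; Theorem~\ref{th:constraints} adds convex order in each coordinate. The set $\mathcal Q$ may contain the agents' different beliefs. It may also contain a pricing measure, in which case the market value of every share is preserved.

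\begin{corollary}\label{cor:PO}
Suppose that all agents are strictly risk seeking.
\begin{enumerate}[(i)]
\item Under Assumption DIV, an allocation that is Pareto optimal among the nonnegative ones is a jackpot allocation.
\item On an atomless space, an allocation that is Pareto optimal among the feasible ones is extreme.
\end{enumerate}
\end{corollary}

\begin{example}
Impose $a_i\le X_i\le b_i$ for integrable, possibly random, bounds with $a_i\le b_i$ and $\sum_i a_i\le X\le\sum_i b_i$, and take $\mathcal Q=\{\p\}$. The resulting polytope depends continuously on the bounds and on $X$, so it is a constraint. Its extreme points are the points with at most one coordinate strictly between its bounds. Thus, on an atomless space, every feasible allocation has a feasible improvement in which, in each state, all agents but at most one are at their floor or their cap. All Pareto optima for strict risk seekers have this form.
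\end{example}

\section{Competitive equilibria and welfare theorems}\label{sec:CE}

We use the expected utility setting and the bounded equilibria of \citet[Sections 4 and 5]{LLWW26}. All allocations in this section are nonnegative.

\begin{assEURS}
The total payoff $X\ge0$ is bounded and $\p(X>0)>0$. Agent $i$ maximizes $\E[u_i(\cdot)]$, where $u_i:\R_+\to\R_+$ is continuous, strictly increasing and strictly convex, and $u_i(0)=0$.
\end{assEURS}

An \emph{initial endowment} is an allocation $\boldsymbol\xi$ of $X$. A \emph{competitive equilibrium} for $\boldsymbol\xi$ consists of an allocation $\bX$ of $X$ and a probability measure $Q\ll\p$ such that each $X_i$ maximizes $\E[u_i(Y)]$ subject to
\[
0\le Y\le X\quad\text{and}\quad\E^Q[Y]\le\E^Q[\xi_i].
\]
For $\bl\in\Delta_n$, define
\[
V_\bl(x)=\max_{i\in[n]}\lambda_iu_i(x),\qquad
\pi_\bl=\frac{V_\bl(X)}X,\qquad
\frac{\mathrm dQ_\bl}{\mathrm d\p}=\frac{\pi_\bl}{\E[\pi_\bl]},
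\]
with $0/0=0$. These are the prices used by \cite{LLWW26}. We call a jackpot allocation $(X\id_{A_1},\dots,X\id_{A_n})$ \emph{$\bl$-supported} if $\lambda_iu_i(X)=V_\bl(X)$ on $A_i$ for each $i$.

\begin{theorem}[Existence and welfare]\label{th:CE}
Suppose that Assumptions DIV and EURS hold.
\begin{enumerate}[(i)]
\item For every initial endowment there are $\bl\in\Delta_n$ and a $\bl$-supported jackpot allocation $\bX$ such that $(\bX,Q_\bl)$ is a competitive equilibrium.
\item For an allocation of $X$, the following are equivalent: (a) it is Pareto optimal; (b) it is a $\bl$-supported jackpot allocation for some $\bl\in\Delta_n$; (c) it belongs to a competitive equilibrium for some initial endowment.
\end{enumerate}
\end{theorem}

Statement (i) is the conjectured existence result, and is new also under Assumption ER. Statement (ii) was proved under Assumption ER in Theorems 2 and 4 of \cite{LLWW26}. Their fixed-point approach to existence works with the weights $\bl$ alone and excludes ties between agents. We take the fixed point in the weights and the utility vector jointly, so that it also decides how ties are broken.

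\section{Conclusion}

The counter-monotonic improvement theorem requires only that the positive level sets of the total payoff be divisible. Without divisibility it holds up to a stop-loss error of $(1-1/n)\alpha(X)$, and no smaller constant works. Boundedness on one side is unnecessary for two random shares and necessary for three or more.

Some questions remain. The allocations in Theorem~\ref{th:error}(i) and (ii) may differ, and we do not know the best constant when one allocation must satisfy both \eqref{eq:call} and \eqref{eq:put}. Also, while Theorems \ref{th:exact}--\ref{th:constraints} do not depend on a preference model, Theorem~\ref{th:CE} uses expected utility. It makes no claim about rank-dependent agents or about markets that also contain risk averters.

\appendix
\bigskip
\begin{center}\Large Appendices\end{center}

\section{Three lemmas}\label{app:lemmas}

We use the theorem of \cite{DWW51} in the following form. Let $C$ be an event containing no atom, let $(p_1,\dots,p_m)$ be a random element of $\Delta_m$, and let $f_1,\dots,f_r\in L^1$. Then $C$ has a partition into events $C_1,\dots,C_m$ with
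\begin{equation}\label{eq:DWW}
\E[f_j\id_{C_k}]=\E[f_jp_k\id_C]\quad\text{for all $j$ and $k$.}
\end{equation}

\begin{lemma}\label{lem:purify}
Let the space be atomless and let $\mathcal Q$ be as in Section~\ref{sec:constraints}. Suppose that $\bX=\sum_{k=1}^mp_k\mathbf V^k$, where $(p_1,\dots,p_m)$ is a random element of $\Delta_m$ and $\mathbf V^1,\dots,\mathbf V^m$ are random vectors in $\R^n$, integrable under every $Q\in\mathcal Q$. Then there is $(A_1,\dots,A_m)\in\Pi_m$ such that $\bY=\sum_k\id_{A_k}\mathbf V^k$ satisfies $X_i\cx Y_i$ under $Q$ for all $i$ and all $Q\in\mathcal Q$. The order is strict whenever $Q(Y_i\ne X_i)>0$.
\end{lemma}

\begin{proof}
Consider lists $(I_1,\dots,I_n)$ of nondegenerate closed intervals with rational endpoints. Call a list \emph{suitable} at $\omega$ if, for all $i$ and $k$, we have $X_i(\omega)\in I_i$, and $V_i^k(\omega)$ either equals $X_i(\omega)$ or lies outside $I_i$. Each state has a suitable list, and there are countably many lists. Hence $\Omega$ can be partitioned into countably many events $C$, on each of which one list is suitable throughout.

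Fix such a $C$. Apply \eqref{eq:DWW} to the finitely many functions $(V_i^k-X_i)\,\mathrm dQ/\mathrm d\p$, and put $\bY=\mathbf V^k$ on $C_k$. For all $i$ and $Q$,
\begin{equation}\label{eq:mean}
\E^Q[(Y_i-X_i)\id_C]=\sum_{k=1}^m\E^Q[p_k(V_i^k-X_i)\id_C]=0.
\end{equation}
Let $\phi$ be convex and Lipschitz, and let $g$ be the affine function that agrees with $\phi$ at the endpoints of $I_i$. Then $\phi\le g$ on $I_i$ and $\phi\ge g$ outside $I_i$. On $C$, either $Y_i=X_i$, or $X_i\in I_i$ and $Y_i\notin I_i$. In both cases,
\begin{equation}\label{eq:chord}
\phi(Y_i)-\phi(X_i)\ge g(Y_i)-g(X_i).
\end{equation}
By \eqref{eq:mean}, the right-hand side has $Q$-integral $0$ over $C$. Summing over all $C$ gives $\E^Q[\phi(Y_i)]\ge\E^Q[\phi(X_i)]$. For the strictly convex function $\phi(z)=\sqrt{1+z^2}$, inequality \eqref{eq:chord} is strict wherever $Y_i\ne X_i$. This proves the last claim.
\end{proof}

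We record a special case. Let $\bX$ be a nonnegative allocation of $X$, and let $\Omega_0$ be an event containing no atom. Then $\Omega_0$ has a partition $A_1,\dots,A_n$ such that
\begin{equation}\label{eq:atomless}
\E[\phi(X_i)\id_{\Omega_0}]\le\E[\phi(X\id_{A_i})\id_{\Omega_0}]\quad\text{for all $i$ and all convex Lipschitz $\phi$.}
\end{equation}
If $\Omega_0$ is non-null, this is Lemma~\ref{lem:purify} under $\p(\cdot\mid\Omega_0)$, with $\mathbf V^k$ equal to $X$ times the $k$th unit vector, $p_k=X_k/X$ on $\{X>0\}$, and $p_k=1/n$ elsewhere.

The next lemma is the standard greedy argument, included for completeness.

\begin{lemma}\label{lem:divide}
Let $m\ge1$ and let $L$ be an event with $(m-1)\p(B)\le\p(R(L,B))$ for every atom $B\subseteq L$. Then $L$ is $m$-divisible.
\end{lemma}

\begin{proof}
Start with quotas $\theta_i\p(L)$, $i\in[m]$. List the atoms in $L$ as $B_1,B_2,\dots$ in decreasing order of probability. At step $k$, put $B_k$ in a part with the largest remaining quota, and reduce that quota by $\p(B_k)$. Before this step, the remaining quotas sum to
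\[
\p(L)-\sum_{l<k}\p(B_l)\ge\p(B_k)+\p(R(L,B_k))\ge m\p(B_k).
\]
So the largest one is at least $\p(B_k)$, and no quota becomes negative. The final, or limiting, quotas sum to the probability of the atomless part of $L$. Split that part accordingly.
\end{proof}

The proof of Statement (i) below adapts the argument of \citet[Section~3]{LR25}, with different thresholds.

\begin{lemma}\label{lem:round}
Let $w_1,\dots,w_N\in(0,\alpha]$, let $(s_{k1},\dots,s_{kn})\in\Delta_n$ for $k\in[N]$, and put $c=(1-1/n)\alpha$. For $\sigma:[N]\to[n]$, write
\[
D_i(T)=\sum_{k\le T}w_k\big(s_{ki}-\id_{\{\sigma(k)=i\}}\big),\qquad 0\le T\le N.
\]
\begin{enumerate}[(i)]
\item Some $\sigma$ satisfies $-\alpha\le D_i(T)\le c$ for all $i$ and $T$.
\item Some $\sigma$ satisfies $D_i(T)\ge-c$ for all $i$ and $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D_i=F_i-G_i$, where $F_i(T)=\sum_{k\le T}w_ks_{ki}$ and $G_i(T)=\sum_{k\le T}w_k\id_{\{\sigma(k)=i\}}$. Both are increasing in $T$. We choose $\sigma(1),\sigma(2),\dots$ in turn. At step $k$,
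\begin{equation}\label{eq:deficit}
\sum_{i=1}^n\big(F_i(k)-G_i(k-1)\big)=w_k.
\end{equation}
Note that $D_i$ can decrease only at steps where $i$ is chosen.

(i) Call $i$ \emph{eligible} at step $k$ if $F_i(k)>G_i(k-1)$. By \eqref{eq:deficit}, some agent is eligible. The \emph{deadline} of $i$ at step $k$ is the least $T\in\{k,\dots,N\}$ with $F_i(T)>G_i(k-1)+c$, or $\infty$ if there is none. Let $\sigma(k)$ be an eligible agent with the earliest deadline. Eligibility gives $D_{\sigma(k)}(k)>-w_k$, and the lower bound follows.

Suppose that $D_j(T)>c$ for some $j$ and $T$. Let $k_0\le T$ be the last step at which the chosen agent's deadline exceeds $T$, with $k_0=0$ if there is no such step. Put $I=\{j\}\cup\{\sigma(k):k_0<k\le T\}$. For $i\in I\setminus\{j\}$, let $k\in(k_0,T]$ be the last step up to $T$ at which $i$ is chosen. Her deadline at that step is at most $T$, so
\begin{equation}\label{eq:deadline}
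F_i(T)>G_i(k-1)+c=G_i(T)-w_k+c.
\end{equation}
Thus $D_i(T)>c-\alpha=-\alpha/n$, and
\begin{equation}\label{eq:positive}
\sum_{i\in I}D_i(T)>c-(n-1)\alpha/n=0.
\end{equation}

We claim that $D_i(k_0)\le0$ for all $i\in I$. This is clear if $k_0=0$. Otherwise, \eqref{eq:deadline} and $D_j(T)>c$ give $F_i(T)>G_i(k_0-1)+c$ for all $i\in I$. At step $k_0$, each $i\in I$ therefore had an earlier deadline than the chosen agent, and so was not eligible. This proves the claim. Since all steps in $(k_0,T]$ are assigned to members of $I$, we get $\sum_{i\in I}D_i(T)\le\sum_{i\in I}D_i(k_0)\le0$, contradicting \eqref{eq:positive}.

(ii) Let $\sigma(k)$ maximize $F_i(k)-G_i(k-1)$. By \eqref{eq:deficit}, $D_{\sigma(k)}(k)\ge w_k/n-w_k\ge-c$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proofs of results in Section~\ref{sec:improve}}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
The implication (iii)$\Rightarrow$(ii) is Lemma~\ref{lem:divide}.

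(ii)$\Rightarrow$(i): Let $\bX$ be a nonnegative allocation of $X$. There are at most countably many non-null events $L=\{X=x\}$ with $x>0$. Partition each so that $\p(A_i\cap L)=\E[X_i\id_L]/x$ for all $i$. For convex $\phi$, we have $\phi(X_i)\le\phi(0)+(\phi(x)-\phi(0))X_i/x$ on $L$, and hence
\[
\E[\phi(X_i)\id_L]\le\E[\phi(X\id_{A_i})\id_L].
\]
The rest of $\{X>0\}$ contains no atom, because $X$ is constant on each atom. Partition it as in \eqref{eq:atomless}, and put $\{X=0\}$ in $A_1$. Summing the inequalities gives $X_i\cx X\id_{A_i}$ for all $i$.

(i)$\Rightarrow$(iii): Suppose that (iii) fails. Let $m\in\{2,\dots,n\}$ be the smallest integer for which it fails with $m$ in place of $n$. Take $x>0$ and an atom $B\subseteq L=\{X=x\}$ such that $\p(R)<(m-1)p$, where $p=\p(B)$ and $R=R(L,B)$. The event $G=L\setminus R$ is a nonempty finite union of atoms, each of probability at least $p$.

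Every atom $B'\subseteq R$ satisfies $R(R,B')=R(L,B')$. By the minimality of $m$ and Lemma~\ref{lem:divide}, $R$ is $(m-1)$-divisible. Split it into events $R_2,\dots,R_m$ of equal probability, and let $R_j=\varnothing$ for $m<j\le n$. Then $\p(R_j)<p$ for all $j\ge2$. Choose $h\in(0,x/2)$ so small that
\[
\eta=p-\p(R_2)-\p(0<|X-x|<h)>0,
\]
and then $0<\varepsilon<\min\{1/2,\,h\eta/(2x)\}$. Define a nonnegative allocation of $X$ by
\[
X_1=(1-\varepsilon)x\id_G,\qquad
X_2=\varepsilon x\id_G+x\id_{R_2}+X\id_{L^c},\qquad
X_j=x\id_{R_j}\ \ (j\ge3).
\]

Suppose that $Y_i=X\id_{A_i}$, $i\in[n]$, is a jackpot improvement. Since $\E[Y_1]=\E[X_1]<x\p(G)$, some atom of $G$ is not in $A_1$. It is not in any $A_j$ with $j\ge3$, because $\E[Y_j]=x\p(R_j)<xp$. So it is in $A_2$, and
\begin{equation}\label{eq:agent2}
\p(Y_2=x)\ge p.
\end{equation}

For $t\ge0$, let $\gamma_i(t)=\E[(Y_i-t)_+]-\E[(X_i-t)_+]\ge0$. As $\bY$ is a jackpot allocation,
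\[
\sum_{i=1}^n\gamma_i(t)=\E\Big[(X-t)_+-\sum_{i=1}^n(X_i-t)_+\Big].
\]
The integrand vanishes outside $G$ and is at most $\varepsilon x$ on $G$. Hence $0\le\gamma_2(t)\le\varepsilon x$. For the function
\[
\psi(z)=(h-|z-x|)_+=(z-x+h)_+-2(z-x)_++(z-x-h)_+,
\]
it follows that
\[
\E[\psi(Y_2)]-\E[\psi(X_2)]=\gamma_2(x-h)-2\gamma_2(x)+\gamma_2(x+h)\le2\varepsilon x<h\eta.
\]
On the other hand, $\E[\psi(Y_2)]\ge hp$ by \eqref{eq:agent2}. Since $\varepsilon x<x-h$, the variable $\psi(X_2)$ vanishes outside $R_2\cup\{0<|X-x|<h\}$, so $\E[\psi(X_2)]\le h(p-\eta)$. The difference is thus at least $h\eta$, a contradiction.

Finally, (iii) is vacuous on an atomless space, and it fails for $X=\id_B$ if $B$ is an atom.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:error}]
Write $\alpha=\alpha(X)$ and $c=(1-1/n)\alpha$. Partition the complement of the atoms as in \eqref{eq:atomless}. This part preserves the means and causes no loss in \eqref{eq:call} or \eqref{eq:put}. Atoms on which $X=0$ can be assigned arbitrarily. List the other atoms as $B_1,B_2,\dots$. Let $x_k$ and $s_{ki}$ be the values of $X$ and $X_i/X$ on $B_k$, and put $w_k=x_k\p(B_k)\in(0,\alpha]$. We will give $B_k$ to an agent $\sigma(k)$. Write $\delta_{ki}=w_k(s_{ki}-\id_{\{\sigma(k)=i\}})$.

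(i) Call a set $H$ of indices an \emph{upper set} if $k\in H$ and $x_l\ge x_k$ imply $l\in H$. We can choose $\sigma$ so that
\begin{equation}\label{eq:upper}
-\alpha\le\sum_{k\in H}\delta_{ki}\le c\quad\text{for all $i$ and all upper sets $H$.}
\end{equation}
For finitely many atoms, sort them by decreasing $x_k$ and apply Lemma~\ref{lem:round}(i). For infinitely many, do this for the first $N$ atoms to get $\sigma_N$. By a diagonal argument, there is a subsequence along which each $\sigma_N(k)$ is eventually constant. Call its value $\sigma(k)$. Since $\sum_kw_k\le\E[X]$, dominated convergence gives \eqref{eq:upper}.

Let $t\ge0$. On $B_k$, convexity gives $(X_i-t)_+\le s_{ki}(x_k-t)_+$, while $(Y_i-t)_+=\id_{\{\sigma(k)=i\}}(x_k-t)_+$. The function $g(x)=(1-t/x)_+$ is increasing on $(0,\infty)$, with values in $[0,1]$. Therefore
\[
\E[(X_i-t)_+]-\E[(Y_i-t)_+]\le\sum_k\delta_{ki}g(x_k)=\int_0^1\sum_{k:\,g(x_k)>r}\delta_{ki}\,\mathrm dr\le c.
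\]
For $t<0$, the left-hand side equals its value at $t=0$. Taking all indices in \eqref{eq:upper} gives $\E[X_i]-\E[Y_i]\ge-\alpha$.

(ii) Sort by increasing $x_k$ and use Lemma~\ref{lem:round}(ii) in the same way. This gives $\sigma$ with $\sum_{k\in H}\delta_{ki}\ge-c$ whenever $H$ is the complement of an upper set. Let $t\ge0$. We have $(t-z)_+=t-\min\{z,t\}$, and $\min\{X_i,t\}\ge s_{ki}\min\{x_k,t\}$ on $B_k$. With the decreasing function $g(x)=\min\{1,t/x\}$, we get
\[
\E[(t-X_i)_+]-\E[(t-Y_i)_+]\le-\sum_k\delta_{ki}g(x_k)=-\int_0^1\sum_{k:\,g(x_k)>r}\delta_{ki}\,\mathrm dr\le c.
\]
For $t<0$, both expectations vanish.

(iii) Take $N$ equally likely states, $X=1$ and $X_i=1/n$, so that $\alpha=1/N$. Let $q$ be any positive integer. If $N=qn+n-1$, then in any jackpot allocation some agent wins at most $q$ states. Her loss in \eqref{eq:call} at $t=0$ is at least $1/n-q/N=(1-1/n)\alpha$. If $N=qn+1$, then some agent wins at least $q+1$ states. Her loss in \eqref{eq:put} at $t=1$ is at least $(q+1)/N-1/n=(1-1/n)\alpha$.
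\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sign}]
(i) We may assume $d\ge1$. Put $Z_i=X_i-\E[X_i]$, $M=\max_i|Z_i|$ and $\tau(t)=\E[(M-t)_+]$.

\emph{Step 1.} We construct a non-constant $W\in L^1$ such that $W$ and $X+W$ are comonotonic and
\begin{equation}\label{eq:W}
\E[(W-t)_+]\ge\tau(t)\quad\text{and}\quad\E[(-W-t)_+]\ge\tau(t)\quad\text{for all large $t$.}
\end{equation}
If $M$ is bounded, then so is $X$, and $W=(2\|X\|_\infty+1)\id_A$ works for any event $A$ with $0<\p(A)<1$.

Suppose that $M$ is unbounded. Choose $1\le t_1<t_2<\cdots$ tending to $\infty$, with $\tau(t_j)\le2^{-j}$. Infinitely many of the events $\{k\le M<k+1\}$ are non-null, and their probabilities tend to $0$. So there are pairwise disjoint non-null events $B_j^+,B_j^-$, $j\ge1$, with $\p(B_j^\pm)\le2^{-j}/t_{j+1}$. The random variable
\[
H=1+4|X|+\sum_{j\ge1}2^{1-j}\bigg(\frac{\id_{B_j^+}}{\p(B_j^+)}+\frac{\id_{B_j^-}}{\p(B_j^-)}\bigg)
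\]
is integrable. Let $|W|$ be the least power of $2$ that is at least $H$, and let $W$ be negative on $\bigcup_jB_j^-$ and positive elsewhere. Then $|W|\le2H$. For $t\in[t_j,t_{j+1}]$,
\[
\E[(\pm W-t)_+]\ge\E[(H-t)\id_{B_j^\pm}]\ge2^{1-j}-2^{-j}\ge\tau(t).
\]
Two distinct numbers of the form $\pm2^k$ differ by at least half the larger of their absolute values. Thus $W(\omega)>W(\omega')$ implies
\[
W(\omega)-W(\omega')\ge\tfrac14\big(|W(\omega)|+|W(\omega')|\big)\ge|X(\omega)|+|X(\omega')|,
\]
which shows that $W$ and $X+W$ are comonotonic.

\emph{Step 2.} Let $T=W-\E[W]$. We show that $Z_i\cx bT$ and $-Z_i\cx bT$ for all $i$ and all large $b$. Choose $t_0\ge2|\E[W]|$ such that \eqref{eq:W} holds for $t\ge t_0$. For $b\ge2$ and $t\ge t_0$, we have $bT\ge W$ on $\{W>t\}$, so $\E[(bT-t)_+]\ge\tau(t)$. For $0\le t\le t_0$, we have $\E[(bT-t)_+]\ge b\E[T_+]-t_0\ge\tau(0)$ once $b$ is large, because $\E[T_+]>0$. The same holds for $-T$. Hence, for $Z=\pm Z_i$ and all $t\ge0$,
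\[
\E[(Z-t)_+]\le\E[(bT-t)_+]\quad\text{and}\quad\E[(-Z-t)_+]\le\E[(-bT-t)_+].
\]
Both $Z$ and $T$ have mean $0$, and $(z+t)_+=z+t+(-z-t)_+$. So the second inequality extends the first to negative $t$, and $Z\cx bT$.

\emph{Step 3.} For large $b$, put $Y_j=\E[X_j]-bT$ for $j\ge2$, and
\[
Y_1=X-\sum_{j\ge2}Y_j=\E[X_1]+S+b'T,
\]
where $S=X-\E[X]+T$ and $b'=(n-1)b-1$. Step 2 gives $X_j\cx Y_j$ for $j\ge2$. The variable $S$ has mean $0$ and is comonotonic with $T$. For a convex Lipschitz function $\phi$ with right derivative $\phi'$,
\[
\E[\phi(b'T+S)]-\E[\phi(b'T)]\ge\E[\phi'(b'T)S]\ge0,
\]
because comonotonic variables have nonnegative covariance. Hence $Z_1\cx b'T\cx b'T+S$, and so $X_1\cx Y_1$.

For nonempty $J\subseteq\{2,\dots,n\}$, the sums of the $Y_i$ over $J$ and over its complement are, up to constants, $-|J|bT$ and $S+(|J|b-1)T$. They are counter-monotonic, so $\bY$ is $\Sigma$-counter-monotonic.

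If $d\le2$, apply this result to two agents who hold all the non-constant components, and leave the others unchanged. A constant is counter-monotonic with every random variable, so the resulting allocation is counter-monotonic.

(ii) \emph{Necessity.} Let $\bY$ be a counter-monotonic improvement. If $X_i$ is non-constant, then so is $Y_i$. We use the representation of \citet[Theorem~1]{LLW23}, as stated in \citet[Proposition~O.2]{LLWW26}. It says that a counter-monotonic allocation of $X$ with at least three non-constant components has the form
\[
Y_i=(X-m)\id_{A_i}+m_i,\qquad i\in[n],
\]
where $(A_1,\dots,A_n)\in\Pi_n$, the $m_i$ are constants with sum $m$, and either $X\ge m$ or $X\le m$. Each non-constant $Y_i$ has $\p(A_i)>0$, which gives $d$ disjoint non-null events. Changing all signs if necessary, assume $X\ge m$. Then $\E[(m_i-X_i)_+]\le\E[(m_i-Y_i)_+]=0$, so $X_i\ge m_i$. For $t\ge m_i$,
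\[
\E[(X_i-t)_+]\le\E[(Y_i-t)_+]=\E[(X+m_i-m-t)_+\id_{A_i}].
\]
Thus \eqref{eq:tail} holds with $c=\max_im_i-m$.

\emph{Sufficiency.} By symmetry, suppose that $\bX$ itself is bounded from below and satisfies \eqref{eq:tail}. Adding constants to the components only changes $c$. So we may assume that $\bX$ is nonnegative and that its constant components are $0$. We may then discard those components, adding their events $A_i$ to that of another agent. Hence assume $d=n$.

For large $a$, the event $\{X\le a\}$ contains $n$ disjoint non-null events. Redefine the partition on $\{X\le a\}$ so that every $A_i$ is non-null. This does not affect \eqref{eq:tail} for $t\ge a+c$. So \eqref{eq:tail} holds for all $t\ge t_0$, with some $t_0\ge0$. For $b>0$, define
\[
Y_i=(X+b)\id_{A_i}-\E[(X+b)\id_{A_i}]+\E[X_i].
\]
This is a counter-monotonic allocation of $X$ with $\E[Y_i]=\E[X_i]$. On $A_i$, we have $Y_i=X+\kappa_i$ for a constant $\kappa_i$. Since $\p(A_i)<1$, this constant tends to $\infty$ with $b$. Choose $b$ such that $\kappa_i\ge c$ and $\p(A_i)(\kappa_i-t_0)\ge\E[X_i]$ for all $i$. Then $\E[(X_i-t)_+]\le\E[(Y_i-t)_+]$ holds for $t\ge t_0$ by \eqref{eq:tail}. It holds for $0\le t\le t_0$ because the right-hand side is at least $\E[X_i]$. It holds for $t<0$ because the left-hand side is $\E[Y_i]-t$. Hence $\bY$ is an improvement.

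(iii) Suppose that $\bX$ is bounded from below and $X$ is bounded on the union of the atoms. As above, we may take $\bX$ nonnegative. For large $t$, each $(X_i-t)_+$ vanishes on the atoms. So \eqref{eq:atomless}, applied to the complement of the atoms, gives \eqref{eq:tail} with $c=0$. The same argument applies to $-\bX$.

Now suppose that there are infinitely many atoms. Their probabilities tend to $0$, so we can choose distinct atoms $B_1,B_2,\dots$ such that $x_k=(4n)^{-k}/\p(B_k)$ satisfies $x_{k+1}\ge4nx_k$. Let $X=\sum_kx_k\id_{B_k}$, which is integrable, and let $X_i=X/n$. Then $d=n$, and $-\bX$ is not bounded from below. By (ii), it suffices to show that $\bX$ violates \eqref{eq:tail}.

Fix $c\ge0$ and $(A_1,\dots,A_n)\in\Pi_n$. For large $k$, the number $t=x_k/(2n)$ is at least $x_{k-1}+c$. Choose $i$ with $\p(A_i\cap B_k)=0$. Then
\[
\E[(X+c-t)_+\id_{A_i}]\le\sum_{l>k}(4n)^{-l}=\frac{(4n)^{-k}}{4n-1}<\frac{(4n)^{-k}}{2n}\le\E[(X_i-t)_+].
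\]
Since $t\to\infty$ as $k\to\infty$, the tail condition fails.
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:constraints}}

\begin{proof}[Proof of Theorem~\ref{th:constraints}]
We use Aumann's selection theorem \citep[Corollary~18.27]{AB06}: if a product-measurable subset of $\Omega\times\R^l$ has nonempty sections almost surely, then some random vector lies in these sections almost surely.

The function $f(\omega,\mathbf y)=\operatorname{dist}(\mathbf y,K(\omega))$ is measurable in $\omega$ and continuous in $\mathbf y$, hence jointly measurable. A point $\mathbf y$ is extreme in $K(\omega)$ if and only if $f(\omega,\mathbf y)=0$ and
\[
\min_{|\mathbf z|=1/r}\big(f(\omega,\mathbf y+\mathbf z)+f(\omega,\mathbf y-\mathbf z)\big)>0\quad\text{for all positive integers $r$.}
\]
Each minimum equals an infimum over a countable dense set, so this condition is jointly measurable in $(\omega,\mathbf y)$. Consider the set of all $(\omega,\mathbf p,\mathbf v^1,\dots,\mathbf v^{n+1})$ such that $\mathbf p\in\Delta_{n+1}$, each $\mathbf v^k$ is extreme in $K(\omega)$, and $\sum_kp_k\mathbf v^k=\bX(\omega)$. It is product measurable. Almost all its sections are nonempty, by the theorems of Minkowski and Carath\'eodory.

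A selection gives $\bX=\sum_kp_k\mathbf V^k$ with extreme allocations $\mathbf V^k$. They are integrable under every $Q\in\mathcal Q$, by the definition of a constraint. Now apply Lemma~\ref{lem:purify}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PO}]
Let $\bX$ be Pareto optimal, and let $\bY$ be the improvement from Theorem~\ref{th:exact} in case (i) or Theorem~\ref{th:constraints} in case (ii). No relation $X_i\cx Y_i$ can be strict. In case (ii), this gives $\bX=\bY$. In case (i), we argue as in the proof of Theorem~2 of \cite{LLWW26}. Since $X_i$ and $Y_i$ have the same distribution, $\sum_i\p(X_i>0)=\sum_i\p(Y_i>0)=\p(X>0)$. So the events $\{X_i>0\}$ are disjoint, and $\bX$ is a jackpot allocation.
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:CE}}

\begin{proof}[Proof of Theorem~\ref{th:CE}]
Each ratio $u_i(x)/x$ is positive and strictly increasing for $x>0$. Hence $\pi_\bl$ is bounded, positive on $\{X>0\}$, and Lipschitz in $\bl$ uniformly over states. For $0\le Y\le X$,
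\begin{equation}\label{eq:support}
\lambda_iu_i(Y)\le\lambda_i\frac{u_i(X)}XY\le\pi_\bl Y.
\end{equation}

\emph{Step 1.} Let $\bX$ be a $\bl$-supported jackpot allocation with
\begin{equation}\label{eq:budget}
\E[\pi_\bl X_i]=\E[\pi_\bl\xi_i]\quad\text{for all $i$.}
\end{equation}
We show that $(\bX,Q_\bl)$ is a competitive equilibrium for $\boldsymbol\xi$; this verification follows \cite{LLWW26}. Both inequalities in \eqref{eq:support} are equalities for $Y=X_i$. So every $Y$ in the budget set of agent $i$ satisfies
\[
\lambda_i\E[u_i(Y)]\le\E[\pi_\bl Y]\le\E[\pi_\bl X_i]=\lambda_i\E[u_i(X_i)].
\]
If $\lambda_i>0$, this proves that $X_i$ is optimal. If $\lambda_i=0$, then $V_\bl(X)=0$ on $A_i$, so $X_i=0$. The budget is then $0$, and $0$ is the only affordable payoff.

\emph{Step 2.} Define
\[
U=\big\{(\E[u_1(X)p_1],\dots,\E[u_n(X)p_n]):\mathbf p\text{ is a random element of }\Delta_n\big\}.
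\]
The random elements of $\Delta_n$ form a closed, bounded and convex subset of $(L^2)^n$, which is therefore weakly compact. So $U$ is compact and convex.

Every point of $U$ is the vector of expected utilities of a jackpot allocation. Indeed, given $\mathbf p$, use Assumption DIV to obtain $\p(A_i\cap L)=\E[p_i\id_L]$ on each non-null event $L=\{X=x\}$ with $x>0$. On the rest of $\{X>0\}$, apply \eqref{eq:DWW} to $u_1(X),\dots,u_n(X)$. Put $\{X=0\}$ in $A_1$. Then $\E[u_i(X\id_{A_i})]=\E[u_i(X)p_i]$ for all $i$.

Maximizing state by state gives
\begin{equation}\label{eq:max}
\max_{\mathbf v\in U}\bl\cdot\mathbf v=\E[V_\bl(X)]=\E[\pi_\bl X],
\end{equation}
and a jackpot allocation attains this maximum exactly when it is $\bl$-supported.

\emph{Step 3: Statement (i).} Let $S=\{i:\p(\xi_i>0)>0\}$, which is nonempty, and let $\Lambda=\{\bl\in\Delta_n:\lambda_i=0\text{ for }i\notin S\}$. On $\Lambda\times U$, define the continuous functions
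\[
e_i(\bl,\mathbf v)=\E[\pi_\bl\xi_i]-\lambda_iv_i,\qquad i\in[n].
\]
They vanish for $i\notin S$. The correspondence
\[
(\bl,\mathbf v)\mapsto\Big(\operatorname*{arg\,max}_{\boldsymbol\mu\in\Lambda}\sum_i\mu_ie_i(\bl,\mathbf v)\Big)\times\Big(\operatorname*{arg\,max}_{\mathbf v'\in U}\bl\cdot\mathbf v'\Big)
\]
on the compact convex set $\Lambda\times U$ has a closed graph and nonempty convex values. By Kakutani's theorem, it has a fixed point $(\bl,\mathbf v)$. At this point, \eqref{eq:max} gives $\sum_{i\in S}e_i=0$.

Let $\bar e=\max_{i\in S}e_i$. For each $i\in S$, either $\lambda_i>0$ and $e_i=\bar e$, or $\lambda_i=0$ and $e_i=\E[\pi_\bl\xi_i]>0$. If $\bar e>0$, then $e_i>0$ for all $i\in S$, which is impossible. So $\bar e\le0$. It follows that all $e_i$ vanish, and that $\lambda_i>0$ for all $i\in S$.

By Step 2, $\mathbf v$ is the utility vector of a $\bl$-supported jackpot allocation $\bX$. It satisfies $\E[\pi_\bl X_i]=\lambda_iv_i=\E[\pi_\bl\xi_i]$, which is \eqref{eq:budget}. Step 1 completes the proof of (i).

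\emph{Step 4: Statement (ii).} Step 1 with $\boldsymbol\xi=\bX$ gives (b)$\Rightarrow$(c). The implication (c)$\Rightarrow$(a) is the first welfare theorem of \citet[Theorem~4(i)]{LLWW26}. It states that equilibrium allocations are Pareto optimal for all continuous strictly increasing utility functions, and makes no assumption on the probability space.

For (a)$\Rightarrow$(b), let $\bX$ be Pareto optimal. Apply Step 3 with $\boldsymbol\xi=\bX$ to obtain an equilibrium $(\bY,Q_\bl)$, where $\lambda_i>0$ unless $X_i=0$. Each agent can afford her endowment, so $\E[u_i(Y_i)]\ge\E[u_i(X_i)]$. Pareto optimality forces equality for all $i$. By \eqref{eq:max},
\[
\sum_{i=1}^n\lambda_i\E[u_i(X_i)]=\E[\pi_\bl X]=\sum_{i=1}^n\E[\pi_\bl X_i].
\]
So both inequalities in \eqref{eq:support} are almost sure equalities for $Y=X_i$. If $\lambda_i>0$, the first gives $X_i\in\{0,X\}$, and the second gives $\lambda_iu_i(X)=V_\bl(X)$ on $\{X_i>0\}$. If $\lambda_i=0$, then $X_i=0$. Hence $\bX$ is a $\bl$-supported jackpot allocation.
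\end{proof}

\end{document}
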